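\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pre}{\mathcal{P}}
\newcommand{\based}{\mathsf{Top}_*}
\newcommand{\spectra}{\mathsf{Spec}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Sur}{\mathsf{Sur}}
\newcommand{\BE}{\mathsf{E}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\der}{\partial}
\newcommand{\dual}{\mathbb{D}}
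\newcommand{\smsh}{\wedge}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\coEnd}{coEnd}
\DeclareMathOperator{\creff}{cr}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[A short proof of the chain rule]{A short proof of the chain rule for the calculus of functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P65}

\begin{abstract}
We give a short proof of the theorem of Arone and Ching that the Goodwillie derivatives of a functor of based spaces or spectra form a bimodule over the derivatives of the identity, and that the derivatives of $FG$ are the derived composition product of those of $F$ and $G$.

The proof has two steps. We write Ching's Day convolution formula for the derivatives in terms of presheaves of spectra, where it has strictly associative composition maps. We then obtain the chain rule from a generation argument of the kind used in Morita theory. Neither Koszul duality nor the chain rule for spectra is an input. We also identify our operad with the one defined by the partition complexes.
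\end{abstract}

\maketitle

Goodwillie's calculus \cite{goodwillie} assigns a tower of polynomial approximations $P_nF$ to a homotopy functor $F:\C\to\D$, where each of $\C$ and $\D$ is the category $\based$ of based spaces or the category $\spectra$ of spectra. The $n$th layer of the tower is classified by a spectrum $\der_nF$ with $\Sigma_n$-action, the $n$th \emph{derivative} of $F$. A chain rule should compute the symmetric sequence $\der_*(FG)$ from $\der_*F$ and $\der_*G$. Klein and Rognes \cite{klein-rognes} found such a rule for first derivatives, and Ching \cite{ching-spectra} found one for functors of spectra. The general answer is due to Arone and Ching \cite{arone-ching}. It says that $\der_*F$ and $\der_*G$ are modules over the operad $\der_*I$ of \cite{ching-bar}, and that $\der_*(FG)$ is their composition product over that operad.

Arone and Ching work with the duals of the derivatives, which are pro-spectra. They prove the chain rule for spectra, transfer it to spaces with the cobar resolution associated to $\Sigma^\infty\Omega^\infty$, and finish with Koszul duality. Blans and Blom \cite{blans-blom} have since extended the theorem to all differentiable $\infty$-categories. They construct a lax functor of $(\infty,2)$-categories, and then also use the stable chain rule, the cobar resolution and Koszul duality. A third approach was begun by Ching \cite{ching-day}. He described the derivatives by Day convolution, obtained $\infty$-operads and bimodules, and left the chain rule for them as a conjecture.

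We carry out this third approach for spaces and spectra. The composition maps are written down in one line. The chain rule then follows from Goodwillie's basic theorems and the fact that the diagonal $S^1\to S^1\smsh S^1$ is null-homotopic.

\subsection*{Our results}

Let $\C$, $\D$ and $\E$ each be $\based$ or $\spectra$. We write $\circ$ for the composition product and $\one$ for its unit.

\begin{theorem}\label{thm:A}
There is a model $\der_*$ for the derivatives of reduced homotopy functors that has natural maps
\[ \mu:\der_*F\circ\der_*G\to\der_*(FG),\qquad \eta:\one\to\der_*I_{\C} \]
which are strictly associative and unital. Hence $\der_*I_{\C}$ is an operad, and the derivatives of $F:\C\to\D$ naturally form a $(\der_*I_{\D},\der_*I_{\C})$-bimodule. The map $\eta$ is a weak equivalence in arity one, and in all arities if $\C=\spectra$. The operad $\der_*I_{\based}$ is weakly equivalent, as an operad, to the operad $\dual B(\Com)$ of \cite{ching-bar}.
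\end{theorem}

A functor $F$ that is not reduced has the same derivatives as the homotopy fibre of $F\to F(*)$, so it too has a natural bimodule of derivatives.

\begin{theorem}\label{thm:B}
Let $G:\C\to\D$ and $F:\D\to\E$ be reduced homotopy functors, and suppose that $F$ preserves filtered homotopy colimits. Then $\mu$ induces a natural equivalence of $(\der_*I_{\E},\der_*I_{\C})$-bimodules
\[ \der_*F\circ_{\der_*I_{\D}}\der_*G\;\simeq\;\der_*(FG), \]
where the left-hand side is the derived composition product.
\end{theorem}

Together these contain the two main theorems of \cite{arone-ching}. The maps $\mu$ and $\eta$ also answer, at the point-set level, the first question in the introduction to that paper. An $\infty$-categorical answer is in \cite{blans-blom}, and Yeakel \cite{yeakel} had earlier given a lax monoidal model for multilinearization.

\subsection*{Outline of the paper}

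We work with presheaves of spectra on the finite objects of $\C$, with the Day convolution $\otimes$ that comes from the wedge. There is a presheaf $\ell$ such that coend with $\ell^{\otimes n}$ takes the $n$th derivative of a spectrum-valued functor (Section \ref{sec:ell}). A functor $G$ induces a lax monoidal functor $G_!$ on presheaves, and we put
\[ \der_nG=[\ell,G_!(\ell^{\otimes n})], \]
the spectrum of maps of presheaves. Composition of maps defines $\mu$ (Section \ref{sec:mu}).

The value of $G_!(\ell^{\otimes n})$ at $K$ is the $n$th derivative of $\Sigma^\infty\D(K,G-)$. The Taylor tower of an outer functor filters the derivatives of a composite (Section \ref{sec:tower}), and we apply this to the two factorizations
\[ I_{\based}\circ\D(K,G-)\qquad\text{and}\qquad \Sigma^\infty\D(K,-)\circ G. \]
The first shows that $\der_nG$ has the correct homotopy type. The second shows that $G_!(\ell^{\otimes n})$ is built from the powers of $\ell$ (Section \ref{sec:models}). An object built from the powers of $\ell$ can be recovered, by a bar construction, from the maps out of those powers. Applying $[\ell,F_!(-)]$ to this statement gives the chain rule (Section \ref{sec:chain}). Section \ref{sec:lie} identifies the operad, and is not used in the proof of Theorem \ref{thm:B}.

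Several ingredients come from earlier work. The formula for $\der_nG$ is that of \cite{ching-day}, with presheaves in place of functors on a functor category. Proposition \ref{prop:der} and the first assertion of Corollary \ref{cor:correct} are versions of the two main theorems of that paper. The product rule for derivatives is known; see \cite{hahn-yuan}, and \cite{blans-blom-product} for a refinement that is deduced from the chain rule. Section \ref{sec:tower} adapts arguments of Ching and Goodwillie from \cite{ching-spectra} and \cite[\S3]{arone-ching}. The generation argument follows the pattern of Schwede and Shipley \cite{schwede-shipley}. Section \ref{sec:lie} is guided by the description of a Koszul dual as the coendomorphism operad of a trivial module, which Malin \cite{malin} develops and attributes to Lurie. Our contribution is the strict model, the proof of the chain rule from the two factorizations above, and the comparison with $\dual B(\Com)$. (See \cite{clark} for the history of such comparisons.) No result of \cite{arone-ching}, \cite{blans-blom} or \cite{ching-day} is assumed.

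\subsection*{Technical remarks}

As in the precise statements of \cite{arone-ching}, homotopy functors are taken to be simplicial. Those statements concern simplicial sets, and translate to spaces by realization and the singular complex. Spectra are the $S$-modules of \cite{ekmm}. These are all fibrant, so a single cofibrant choice of $\ell$ gives every mapping spectrum above its correct homotopy type.

We prove the existence of natural bimodule structures that satisfy the chain rule. We do not compare them with the particular structures built in \cite{arone-ching} or \cite{blans-blom}, and we do not treat the more general categories of \cite{blans-blom}.

\part{Basics}

\section{Presheaves of spectra}\label{sec:presheaves}

\begin{definition}[Spaces, spectra and functors]
We regard $\based$ and $\spectra$ as simplicial categories, with mapping objects $\C(X,Y)$ the singular complexes of the mapping spaces. Let $\C^{\fin}$ be a skeleton of the full subcategory of realizations of finite based simplicial sets, or of finite cell spectra, respectively. We write $S^k$ for the $k$-sphere in $\C^{\fin}$, $S$ for the unit of $\spectra$, and $S_c\to S$ for a cofibrant replacement. On $\spectra$, the symbol $\Sigma^\infty$ means the identity.

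A \emph{homotopy functor} is a simplicial functor that preserves weak equivalences. It is \emph{reduced} if $F(*)\simeq *$, and \emph{finitary} if it preserves filtered homotopy colimits. From now on $F$ and $G$ denote reduced homotopy functors.
\end{definition}

\begin{notation}
The letter $Z$ denotes a spectrum that is cofibrant or equal to $S$. Smashing with $Z$ preserves weak equivalences \cite[III.3.8]{ekmm}. Symmetric sequences are functors on nonempty finite sets and bijections, and one is \emph{termwise-cofibrant} if each of its terms is cofibrant or equal to $S$. We put $\un k=\{1,\dots,k\}$ and, for a symmetric sequence $L$,
\[ L^{\otimes k}(A)=\bigvee_{f:A\twoheadrightarrow\un k}\ \bigwedge_{i}L(f^{-1}i). \]
An operad $P$ is \emph{reduced} if its unit $S\to P(1)$ is an isomorphism.
\end{notation}

\begin{definition}[Presheaves]
Let $\Pre(\C)$ be the category of simplicial functors $(\C^{\fin})^{op}\to\spectra$, which need not be pointed. Write $[U,V]$ for the spectrum of natural transformations. For a simplicial functor $H:\C^{\fin}\to\spectra$, put
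\[ \pair UH=\int^{X}U(X)\smsh H(X). \]
We apply this to simplicial sets or spaces by first smashing with $S$. The \emph{Day convolution}
\[ U\otimes V=\int^{X,Y}U(X)\smsh V(Y)\smsh\C(-,X\vee Y)_+ \]
is a symmetric monoidal product whose unit is the constant presheaf $S$. We write $U\smsh V$ for the objectwise smash product.
\end{definition}

We use the following standard facts about the projective model structure on $\Pre(\C)$, whose cells are spectrum cells smashed with representables $\C(-,X)_+$ (see \cite{guillou-may}). Every object is fibrant. Cofibrant presheaves have cofibrant values and are closed under $\otimes$. The underlying $\infty$-category is that of all presheaves of spectra on $\C^{\fin}$, by \cite[4.2.4.4]{lurie-htt} and \cite{schwede}. If $U$ is cofibrant, then $[U,V]$ is the derived mapping spectrum for every $V$, and $\pair UH$ is the homotopy coend for every $H$. The same holds for $\pair UH$ if $H$ is projectively cofibrant and $U$ is arbitrary. The last statements follow by induction over cells from the Yoneda lemma and the homotopy invariance of $Z\smsh-$.

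We say that an object is \emph{built from} a collection of objects if it lies in the thick subcategory that they generate. Sections \ref{sec:ell}, \ref{sec:tower} and \ref{sec:models} are homotopical, and the arguments there take place in the underlying $\infty$-categories.

To keep it apart from our model, we write $d_nF$ for Goodwillie's $n$th derivative, or $d_AF$ when the variables are indexed by a set $A$. Here is all that we assume from calculus.

\begin{theorem}[Goodwillie \cite{goodwillie}; see also {\cite[\S6.1]{lurie-ha}}]\label{thm:goodwillie}\hfill
\begin{enumerate}
\item Put $T_nF(X)=\holim_{\emptyset\neq J\subseteq\{0,\dots,n\}}F(X*J)$, where $*$ is the join. Then $P_nF$ is the homotopy colimit of $F\to T_nF\to T_n^2F\to\cdots$, and each of these maps is a $P_n$-equivalence. We have $P_1I_{\based}\simeq\Omega^\infty\Sigma^\infty$.
\item The functors $P_n$ and $d_n$ preserve finite homotopy limits and sequential homotopy colimits, and $d_n$ inverts $P_n$-equivalences. For spectrum-valued $H$, the functor $d_n$ preserves all homotopy colimits, and $d_n(\Omega^\infty H)\simeq d_nH$.
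\item If $F$ is finitary, the fibre $D_jF$ of $P_jF\to P_{j-1}F$ is given, naturally in $F$, by
\[ Y\mapsto\bigl(d_jF\smsh(\Sigma^\infty Y)^{\smsh j}\bigr)_{h\Sigma_j}, \]
followed by $\Omega^\infty$ if $F$ takes values in spaces.
\item For spectrum-valued $H$, the $\Sigma_n$-spectrum $d_nH$ is the multilinearization of the cross-effect $\creff_nH$, evaluated at $(S^0,\dots,S^0)$.
\end{enumerate}
\end{theorem}

\section{Derivatives of spectrum-valued functors}\label{sec:ell}

\begin{definition}[The presheaf $\ell$]
Let $\sigma:S^1\to\C(S^k,S^{k+1})$ be adjoint to the identity of $S^{k+1}$. Fix a cofibrant presheaf $\ell=\ell_{\C}$ that represents
\[ \hocolim_k\ \Sigma^{-k}\Sigma^\infty\C(-,S^k), \]
where the maps are given by composition with $\sigma$.
\end{definition}

Since $*$ is a zero object, a spectrum-valued functor $H$ splits as $H(*)\vee\bar H$ with $\bar H$ reduced, and so does a presheaf. The Yoneda lemma gives
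\begin{equation}\label{eq:ell}
\pair\ell H\simeq\hocolim_k\Sigma^{-k}\bar H(S^k),\qquad [\ell,V]\simeq\holim_k\Sigma^k\bar V(S^k).
\end{equation}
Thus $\pair\ell H$ is the linearization of $\bar H$, evaluated at $S^0$. By the definition of $\otimes$, we obtain $\pair{\ell^{\otimes A}}H$ from $H(\bigvee_{a\in A}X_a)$ by applying $\pair\ell-$ in each variable. In the same way, we obtain $[\ell^{\otimes k},V]$ from $V(K_1\vee\dots\vee K_k)$ by applying $[\ell,-]$ in each variable.

Call a presheaf \emph{linear} if it is reduced and takes homotopy pushouts to homotopy pullbacks.

\begin{lemma}\label{lem:diagonal}
Both $\pair\ell-$ and $[\ell,-]$ vanish on constant functors, and on objectwise smash products of two reduced functors. If $V$ is linear, then $[\ell,V]\simeq V(S^0)$.
\end{lemma}
\begin{proof}
Use \eqref{eq:ell}. A constant functor has trivial reduced part, and the tower for a linear presheaf consists of equivalences. For reduced $H$, the transition map comes from the based map
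\[ S^1\xrightarrow{\ \sigma\ }\C(S^k,S^{k+1})\to\spectra(HS^k,HS^{k+1}). \]
For $H\smsh H'$, this map factors through the diagonal $S^1\to S^1\smsh S^1$, so it is null. The same holds for presheaves. A sequence of null maps has trivial homotopy limit and colimit.
\end{proof}

\begin{proposition}\label{prop:der}
For $H:\C^{\fin}\to\spectra$ and $A\neq\emptyset$, there is an equivalence $\pair{\ell^{\otimes A}}H\simeq d_AH$, natural in $H$ and in bijections of $A$.
\end{proposition}
\begin{proof}
The functor $H(\bigvee_aX_a)$ is the wedge of the cross-effects $\creff_BH$ for $B\subseteq A$. Those with $B\neq A$ are constant in some variable, and contribute nothing. By \eqref{eq:ell}, we may replace $\creff_AH$ by its multilinearization $M$. The map $\Sigma^\infty\C(-,S^0)\to\ell$, used in each variable, then identifies $M(S^0,\dots,S^0)$ with the result of applying $\pair\ell-$ to each variable of $M$. Each step is natural and symmetric, so Theorem \ref{thm:goodwillie}(4) applies.
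\end{proof}

\begin{lemma}[Product rule]\label{lem:product}
For $H_1,\dots,H_k:\C^{\fin}\to\spectra$, the inclusions of wedge summands induce an equivalence
\[ \bigvee_{f:A\to\un k}\ \bigwedge_i\pair{\ell^{\otimes f^{-1}i}}{H_i}\longrightarrow\pair{\ell^{\otimes A}}{H_1\smsh\dots\smsh H_k}. \]
Here $\pair{\ell^{\otimes\emptyset}}{H}=H(*)$, so only surjections $f$ contribute when the $H_i$ are reduced.
\end{lemma}
\begin{proof}
Suppose that $A$ has one element. Split each $H_i$ as $H_i(*)\vee\bar H_i$ and expand the smash product. By Lemma \ref{lem:diagonal}, only the terms with exactly one reduced factor survive, and these make up the source.

In general, apply this case to $\bigwedge_iH_i(\bigvee_aX_a)$ in one variable $X_a$. The result is a wedge over the choice of an index $f(a)$. In each summand the factor with that index is linearized in $X_a$, and $X_a$ is set equal to $*$ in the other factors. Each summand is again a smash product of $k$ functors of the remaining variables, so we can repeat.
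\end{proof}

\section{Taylor towers of composite functors}\label{sec:tower}

\begin{lemma}\label{lem:Pn}
The map $d_n(FG)\to d_n((P_nF)G)$ is an equivalence.
\end{lemma}
\begin{proof}
Since $G$ is reduced, there are comparison maps $G(X)*J\to G(X*J)$, natural in $X$ and $J$, which give the identity for $J=\emptyset$. For any reduced $R$, the map $RG\to T_n(RG)$ therefore factors through $(T_nR)G$. It is a $d_n$-equivalence, so
\[ \pi_*d_n(RG)\to\pi_*d_n((T_nR)G) \]
is injective. Iterating and passing to the colimit, we see that $\pi_*d_n(RG)$ injects into $\pi_*d_n((P_nR)G)$. Now let $R$ be the fibre of $F\to P_nF$. Then $P_nR\simeq*$, so $d_n(RG)\simeq*$. This spectrum is the fibre of the map in the statement.
\end{proof}

\begin{proposition}\label{prop:tower}
Let $F$ be finitary and let $|A|=n\geq1$. There is a tower
\[ d_A(FG)\simeq d_A((P_nF)G)\to\dots\to d_A((P_1F)G)\to d_A((P_0F)G)\simeq * \]
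whose $j$th fibre is, naturally in $F$ and $G$,
\[ \bigvee_{\lambda}\ d_jF\smsh\bigwedge_{B\in\lambda}d_B(\Sigma^\infty G). \]
The wedge is over the partitions $\lambda$ of $A$ into $j$ blocks.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:Pn} and Theorem \ref{thm:goodwillie}, we have such a tower with $j$th fibre
\[ d_A((D_jF)G)\simeq\bigl(d_jF\smsh d_A((\Sigma^\infty G)^{\smsh j})\bigr)_{h\Sigma_j}. \]
By Proposition \ref{prop:der} and Lemma \ref{lem:product}, the second factor is the wedge of the spectra $\bigwedge_id_{f^{-1}i}(\Sigma^\infty G)$ over the surjections $f:A\to\un j$. The group $\Sigma_j$ permutes these surjections freely, and its orbits are the partitions.
\end{proof}

\part{Operads and the chain rule}

We now define the model and its composition maps, check that it computes the derivatives, and prove the chain rule. The final section identifies the operad for based spaces.

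\section{Composition maps}\label{sec:mu}

\begin{definition}[The functor $G_!$]
For $G:\C\to\D$, define a spectrally enriched functor $G_!:\Pre(\C)\to\Pre(\D)$ by
\[ (G_!U)(K)=\pair U{\D(K,G-)_+}. \]
It preserves colimits and smash products with spectra, and the Yoneda lemma identifies $I_!$ with the identity. The maps
\[ \D(K,GX)\times\D(K',GX')\to\D(K\vee K',G(X\vee X')) \]
induced by the inclusions of $X$ and $X'$ make $G_!$ lax symmetric monoidal. For $F:\D\to\E$, the maps
\[ \E(K,FY)\times\D(Y,GX)\to\E(K,FGX),\qquad(u,v)\mapsto F(v)u, \]
define a transformation $c:F_!G_!\to(FG)_!$.
\end{definition}

The transformation $c$ is associative and unital because composition is. It is also monoidal. Indeed, the two maps $K\vee K'\to FG(X\vee X')$ that must be compared agree on $K$ and on $K'$.

\begin{definition}[Models for the derivatives]
For $G:\C\to\D$ and a finite set $A$, put
\[ \Gamma_AG=G_!(\ell_{\C}^{\otimes A})\in\Pre(\D),\qquad\der_AG=[\ell_{\D},\Gamma_AG]. \]
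The spectra $\der_AG$, for $A$ nonempty, form the symmetric sequence $\der_*G$. Tensoring maps and applying the lax monoidal structure of $G_!$ gives
\begin{equation}\label{eq:tau}
\tau:(\der_*G)^{\otimes k}(A)\to[\ell^{\otimes k},\Gamma_AG].
\end{equation}
We define $\mu:\der_*F\circ\der_*G\to\der_*(FG)$ by letting it take $(\alpha;\beta_1,\dots,\beta_k)$ to the composite
\[ \ell\xrightarrow{\ \alpha\ }F_!(\ell^{\otimes k})\xrightarrow{\ F_!\tau(\beta_1,\dots,\beta_k)\ }F_!G_!(\ell^{\otimes A})\xrightarrow{\ c\ }(FG)_!(\ell^{\otimes A}). \]
All the functors involved are enriched, so this formula defines a map of spectra. The unit $\eta$ is the identity map $S\to[\ell,\ell]$.
\end{definition}

\begin{proposition}\label{prop:mu}
The maps $\mu$ and $\eta$ are natural, associative and unital.
\end{proposition}
\begin{proof}
Naturality and equivariance are immediate from the definitions, and unitality follows from that of $c$. Consider three composable functors $F$, $G$, $G'$. Since the lax monoidal structures are associative, and $c$ is natural and monoidal, both ways of composing give the map
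\[ \ell\to F_!(\ell^{\otimes k})\to F_!G_!(\ell^{\otimes A})\to F_!G_!G'_!(\ell^{\otimes A'}) \]
followed by one of the two maps $F_!G_!G'_!\to(FGG')_!$. These two maps are equal.
\end{proof}

In particular $\der_*I_{\C}=[\ell,\ell^{\otimes*}]$ is the coendomorphism operad of $\ell$, and $\der_*G$ is a bimodule.

\section{Models for Goodwillie derivatives}\label{sec:models}

By Proposition \ref{prop:der}, for $A$ nonempty we have
\begin{equation}\label{eq:Gamma}
(\Gamma_AG)(K)\simeq d_A\bigl(\Sigma^\infty\D(K,G-)\bigr).
\end{equation}
Thus $\Gamma_AG$ is reduced. The presheaf $\Gamma_\emptyset G$ is equivalent to the constant presheaf $S$. The next result is the key to the paper.

\begin{proposition}\label{prop:key}
Let $G:\C\to\D$, and let $A$ be nonempty.
\begin{enumerate}
\item There is a linear presheaf $\Lambda$ with $\Lambda(S^0)\simeq d_AG$, and a map $\Lambda\to\Gamma_AG$, both natural in $G$ and $A$. The fibre of this map is built from presheaves $Z\smsh\bigwedge_{B\in\lambda}\Gamma_BG$, where $\lambda$ is a partition of $A$ into at least two blocks.
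\item The presheaf $\Gamma_AG$ is built from presheaves $Z\smsh\ell_{\D}^{\otimes j}$ with $j\geq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), let $\Lambda(K)$ be the derivative $d_A$ of the space-valued functor $\D(K,G-)$. This is linear in $K$ because $d_A$ preserves finite limits, and its value at $S^0$ is $d_AG$. Apply Proposition \ref{prop:tower} with outer functor $I_{\based}$ and inner functor $\D(K,G-)$. We get a finite tower, natural in $K$, whose top is $\Lambda(K)$. Its first stage is $(\Gamma_AG)(K)$, by \eqref{eq:Gamma}, and the map to that stage is induced by $I\to\Omega^\infty\Sigma^\infty$. The remaining fibres have the stated form, with $Z\simeq d_jI_{\based}$.

For (2), apply Proposition \ref{prop:tower} with outer functor $\Sigma^\infty\D(K,-)$ and inner functor $G$. The outer functor is finitary because $K$ is finite. By Proposition \ref{prop:der} and the Yoneda lemma, its $j$th derivative is $\ell^{\otimes j}(K)$. So $\Gamma_AG$ has a finite tower whose $j$th fibre is $\ell^{\otimes j}$ smashed with a spectrum independent of $K$.
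\end{proof}

\begin{corollary}\label{cor:correct}
There is a natural equivalence of symmetric sequences $\der_*G\simeq d_*G$. Moreover, the map $Z\smsh[\ell,\Gamma_AG]\to[\ell,Z\smsh\Gamma_AG]$ is an equivalence.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:diagonal}, $[\ell,Z\smsh-]$ vanishes on the fibre in Proposition \ref{prop:key}(1). Since $Z\smsh\Lambda$ is linear, we get equivalences
\[ [\ell,Z\smsh\Gamma_AG]\xleftarrow{\ \sim\ }[\ell,Z\smsh\Lambda]\xrightarrow{\ \sim\ }Z\smsh\Lambda(S^0)\simeq Z\smsh d_AG. \]
These are compatible with the maps that move $Z$ inside the brackets. Both claims follow.
\end{proof}

\begin{remark}\label{rem:unit}
We now know that $\der_1I_{\C}\simeq S$. So $\pi_0\der_1I_{\C}$ is a ring with infinite cyclic additive group, and its unit must be a generator. Hence $\eta$ is an equivalence in arity one. The identity of $\spectra$ is linear, so $\eta:\one\to\der_*I_{\spectra}$ is an equivalence of operads.
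\end{remark}

\begin{proposition}\label{prop:powers}
Let $L\to\der_*G$ be a weak equivalence with $L$ termwise-cofibrant, and let $k\geq1$. Then \eqref{eq:tau} induces a weak equivalence
\[ Z\smsh L^{\otimes k}(A)\to[\ell^{\otimes k},Z\smsh\Gamma_AG]. \]
Consequently $Z\smsh[\ell^{\otimes k},\Gamma_AG]\to[\ell^{\otimes k},Z\smsh\Gamma_AG]$ is a weak equivalence.
\end{proposition}
\begin{proof}
We have $\D(\bigvee_iK_i,G-)_+=\bigwedge_i\D(K_i,G-)_+$. So Lemma \ref{lem:product} says that the lax monoidal structure of $G_!$ gives an equivalence
\[ \bigvee_{f:A\to\un k}\ \bigwedge_i(\Gamma_{f^{-1}i}G)(K_i)\longrightarrow(\Gamma_AG)(K_1\vee\dots\vee K_k). \]
Smash with $Z$ and apply $[\ell,-]$ in each variable $K_i$. The right-hand side becomes $[\ell^{\otimes k},Z\smsh\Gamma_AG]$. On the left, a term with $f$ not surjective is constant in some variable, and vanishes. For surjective $f$, we use Corollary \ref{cor:correct} one variable at a time, with the other factors as coefficients. It shows that the natural map from $Z\smsh\bigwedge_iL(f^{-1}i)$ to that term is an equivalence. This proves the first claim. The second follows by comparing it with the case $Z=S$.
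\end{proof}

\section{The chain rule}\label{sec:chain}

\begin{definition}[Derived composition product]
Let $P_{\C}\to\der_*I_{\C}$ and $P\to\der_*I_{\D}$ be weak equivalences from termwise-cofibrant reduced operads. Let $L\to\der_*G$ be a weak equivalence from a termwise-cofibrant $(P,P_{\C})$-bimodule. Functorial choices exist: by Remark \ref{rem:unit} we may first replace the terms of arity one in the two operads by $S$, and then use Lemma \ref{lem:replacement}. What follows holds for any choice.

For a right $P$-module $R$, let $B(R,P,L)$ be the realization of the bar construction $R\circ P^{\circ\bullet}\circ L$. We allow $R$ to take values in spectra or in presheaves. The \emph{derived composition product} $\der_*F\circ_{\der_*I_{\D}}\der_*G$ is $B(\der_*F,P,L)$.
\end{definition}

Part (1) of the next lemma shows that we need not replace $\der_*F$ as well. For part (2), note that evaluation makes $\ell_{\D}^{\otimes*}$ a right $P$-module. Hence so is $\Gamma_*F=F_!(\ell^{\otimes*})$, and applying $[\ell,-]$ recovers the right action on $\der_*F$.

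\begin{lemma}\label{lem:bar}\hfill
\begin{enumerate}
\item The functor $B(-,P,L)$ preserves weak equivalences. The presheaf $B(\ell^{\otimes*},P,L)(A)$ is cofibrant, and is built from presheaves $Z\smsh\ell^{\otimes j}$ with $j\geq1$.
\item For $F:\D\to\E$ and $k\geq1$, the natural map
\[ B\bigl([\ell^{\otimes k},\Gamma_*F],P,L\bigr)\to\bigl[\ell^{\otimes k},B(\Gamma_*F,P,L)\bigr] \]
is a weak equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
The $q$-simplices of $B(R,P,L)(A)$ form a wedge indexed by chains $\lambda_0\leq\dots\leq\lambda_q$ of successively finer partitions of $A$. Each summand has the form $R(j)\smsh Z$, where $j$ is the number of blocks of $\lambda_0$ and $Z$ is a smash product of terms of $P$ and $L$. Since $P(1)=S$, the degeneracies are the inclusions of the summands with a repeated partition. The skeletal filtration is therefore obtained by attaching, for each of the finitely many strict chains, a copy of $R(j)\smsh Z\smsh\Delta^q_+$ along $R(j)\smsh Z\smsh\partial\Delta^q_+$. This proves (1).

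The functor $[\ell^{\otimes k},-]$ preserves homotopy cofibre sequences. So (2) reduces, by induction over the skeleta, to the second claim of Proposition \ref{prop:powers}.
\end{proof}

Evaluation, followed by the lax monoidal structure of $G_!$, gives a map $\ell^{\otimes*}\circ L\to\Gamma_*G$. It is an augmentation of the bar construction, and so it induces
\[ \epsilon:B(\ell^{\otimes*},P,L)\to\Gamma_*G. \]

\begin{proposition}\label{prop:morita}
The map $\epsilon$ is a weak equivalence.
\end{proposition}
\begin{proof}
Fix $A$, and let $W$ be the homotopy cofibre of $\epsilon$ at $A$. By Proposition \ref{prop:key}(2) and Lemma \ref{lem:bar}(1), $W$ is built from the presheaves $Z\smsh\ell^{\otimes k}$. It is enough to show that $[\ell^{\otimes k},W]\simeq*$ for all $k\geq1$. For then the presheaves with trivial derived mapping spectrum into $W$ form a thick subcategory that contains $W$, so the identity of $W$ is null.

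Consider the diagram
\[ \begin{tikzcd}[column sep=small]
B(P^{\otimes k},P,L)(A)\ar[r]\ar[d] & B([\ell^{\otimes k},\ell^{\otimes*}],P,L)(A)\ar[r] & {[\ell^{\otimes k},B(\ell^{\otimes*},P,L)(A)]}\ar[d,"\epsilon"]\\
L^{\otimes k}(A)\ar[rr,"\tau"] && {[\ell^{\otimes k},\Gamma_AG].}
\end{tikzcd} \]
It commutes because both routes are augmentations that are given on $0$-simplices by composing maps of presheaves. The right $P$-module $P^{\otimes k}$ is free on $\one^{\otimes k}$, so the left-hand map is a homotopy equivalence, by the usual extra degeneracy. The bottom map is a weak equivalence by Proposition \ref{prop:powers}. That proposition for the identity functor, together with Lemma \ref{lem:bar}(1), shows that the first top map is a weak equivalence. The second top map is one by Lemma \ref{lem:bar}(2) for the identity functor. Hence the right-hand map is a weak equivalence.
\end{proof}

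The hypothesis on $F$ enters only through the next lemma.

\begin{lemma}\label{lem:finitary}
Let $F$ be finitary, and let $U\to G_!V$ be a weak equivalence with $U$ and $V$ cofibrant. Then the composite $F_!U\to F_!G_!V\to(FG)_!V$ is a weak equivalence.
\end{lemma}
\begin{proof}
Fix $K\in\E^{\fin}$, and let $H=S\smsh\E(K,F-)_+$. This is a finitary homotopy functor on $\D$. Choose a projective cell approximation $H'$ to its restriction to $\D^{\fin}$, and extend $H'$ to $\D$ by left Kan extension. The cells of $H'$ have the form $Z\smsh\D(Y,-)_+$ with $Y$ finite, so $H'$ is also a finitary homotopy functor. Every object of $\D$ is a filtered homotopy colimit of finite ones, so $H'\to H$ is a weak equivalence on all of $\D$. The value at $K$ of the map in question is the bottom of the square
\[ \begin{tikzcd}
\pair U{H'}\ar[r]\ar[d] & \pair{G_!V}{H'}\cong\pair V{H'G}\ar[d]\\
\pair UH\ar[r] & \pair V{HG}.
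\end{tikzcd} \]
The isomorphism is an interchange of coends. The top map is a weak equivalence because $H'$ is cofibrant, and the vertical maps are weak equivalences because $U$ and $V$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:mu}, $\mu$ induces a natural map of $(\der_*I_{\E},P_{\C})$-bimodules
\[ B(\der_*F,P,L)\to\der_*(FG). \]
Here the source is a bimodule because realization commutes with smash products \cite[X.1.4]{ekmm}. Since $F_!$ commutes with the bar construction, the definition of $\mu$ factors this map as
\[ B([\ell,\Gamma_*F],P,L)\to[\ell,B(\Gamma_*F,P,L)]\cong[\ell,F_!B(\ell^{\otimes*},P,L)]\xrightarrow{\ c\,\circ F_!\epsilon\ }[\ell,\Gamma_*(FG)]. \]
The first map is a weak equivalence by Lemma \ref{lem:bar}(2). The last is one by Proposition \ref{prop:morita} and Lemma \ref{lem:finitary}.
\end{proof}

When $\D=\spectra$ we may take $P=\one$. The theorem then says that $\der_*(FG)$ is the derived composition product $\der_*F\circ\der_*G$.

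\section{The derivatives of the identity on based spaces}\label{sec:lie}

It remains to compare $\der_*I_{\based}$ with the operad of \cite{ching-bar}. We show that both are coendomorphism operads of a trivial module. In this section $\C=\based$.

We first recall the construction from \cite{ching-bar}, in particular \S7.3 and Proposition 7.26. For a reduced operad $Q$ of based spaces, $BQ=B(\one,Q,\one)$ is a cooperad, naturally in $Q$. Its termwise dual $\dual BQ=\Map(BQ,S)$ is therefore an operad of spectra. For a left $Q$-module $L$, the symmetric sequence $B(\one,Q,L)$ is a left $BQ$-comodule, naturally in $L$. A point of $B(\one,Q,L)(A)$ is a weighted tree, decorated by $Q$ and $L$, whose leaves are labelled by the blocks of a partition of $A$. For a surjection $f:A\to\un k$, the structure map
\[ \delta_f:B(\one,Q,L)(A)\to BQ(k)\smsh\bigwedge_iB(\one,Q,L)(f^{-1}i) \]
cuts off subtrees labelled by the fibres of $f$, and gives the basepoint if there is no such cut. The operad $\Com$ has $\Com(n)=S^0$ for all $n\geq1$.

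\begin{theorem}\label{thm:lie}
There is a zigzag of weak equivalences of operads between $\der_*I_{\based}$ and $\dual B(\Com)$.
\end{theorem}

\begin{definition}[Modules]
Let $\Sur$ be the category of finite sets, including $\emptyset$, and surjections. In this section a \emph{module} is a functor $\Sur^{op}\to\spectra$, that is, a right $\Com$-module with a term in arity zero. Modules have a projective model structure and mapping spectra $[-,-]$. Put
\[ M^{\otimes k}(A)=\bigvee_{f:A\to\un k}\bigwedge_iM(f^{-1}i),\qquad M^{\hot k}(A)=\prod_{f:A\to\un k}\bigwedge_iM(f^{-1}i). \]
A surjection $p$ takes the $f$-term to the $fp$-term. The first formula is the power of $M$ under Day convolution, and the map $M^{\otimes k}\to M^{\hot k}$ is a weak equivalence. Composition of maps $M(\coprod_iA_i)\to\bigwedge_iM(A_i)$ makes
\[ \coEnd(M)(k)=[M,M^{\hot k}] \]
into an operad, and $[M,M^{\otimes*}]\to\coEnd(M)$ into a map of operads.
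\end{definition}

For $X\in\based^{\fin}$, the diagonals make $X^{\smsh\bullet}:A\mapsto X^{\smsh A}$ into a functor on $\Sur^{op}$. It is a projective cell diagram of spaces. To see this, write $X$ as the realization of a simplicial set. Any tuple of simplices other than the basepoint is pulled back, along an essentially unique surjection, from a tuple of distinct simplices. So $X^{\smsh\bullet}$ has one cell $\Sur(-,\un k)_+\smsh\Delta^q_+$ for each $\Sigma_k$-orbit of nondegenerate $k$-tuples of distinct $q$-simplices.

It follows that
\[ (\rho U)(A)=\pair U{(-)^{\smsh A}},\qquad(\rho^*M)(K)=[S\smsh K^{\smsh\bullet},M] \]
define an enriched Quillen adjunction between presheaves and modules. The expansion of $(X\vee Y)^{\smsh A}$ makes $\rho$ strong symmetric monoidal. We obtain a map of operads $\der_*I_{\based}\to\coEnd(\rho\ell)$.

\begin{lemma}\label{lem:rho}
The map $\der_*I_{\based}\to\coEnd(\rho\ell)$ is a weak equivalence.
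\end{lemma}
\begin{proof}
By adjunction, it suffices to show that the unit $U\to\rho^*\rho U$ is a weak equivalence for $U=\ell^{\otimes n}$. If $K=A_+$ is a finite set, then $K^{\smsh\bullet}=\bigvee_{B\subseteq A}\Sur(-,B)_+$. The unit at $K$ is then $\pair U-$ applied to the stable splitting
\[ \Sigma^\infty(X^A)_+\to\prod_{B\subseteq A}\Sigma^\infty X^{\smsh B}, \]
so it is a weak equivalence.

It is now enough to show that $V=U$ and $V=\rho^*\rho U$ both satisfy $V(|K_\bullet|)\simeq\holim_qV(K_q)$ for each finite based simplicial set $K_\bullet$. Smash powers commute with realization. So this property holds for every $\rho^*M$, and for every presheaf built from those of the form $K\mapsto\Map(K^{\smsh j},Z)$. The latter class contains the linear presheaves, which are the case $j=1$. It is closed under objectwise smash product, since $K$ is finite. By Proposition \ref{prop:key}(1) and induction on $n$, it contains $\Gamma_nI=\ell^{\otimes n}$.
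\end{proof}

Let $\BE$ be the Barratt--Eccles operad, with $\BE(n)=(E\Sigma_n)_+$ for $n\geq1$. Put $N=S\smsh B(\one,\BE,\Com)$. This is a module in which a surjection acts by replacing each leaf label with its preimage. The map $N\to\one$ is a weak equivalence, because $B(\one,\BE,\Com)\simeq B(\one,\BE,\BE)\simeq\one$. Each $\BE^{\circ q}(n)$ is a free $\Sigma_n$-complex, so $B(\one,\BE,\Com)$ is a projective cell diagram of spaces. Hence $[N,-]$ preserves weak equivalences, and $S_c\smsh N$ is cofibrant.

\begin{lemma}\label{lem:trees}
There are weak equivalences of operads $\dual B(\Com)\to\dual B\BE\to\coEnd(N)$.
\end{lemma}
\begin{proof}
The first map is induced by $\BE\to\Com$. For the second, let $p:A'\to A$ be a surjection. Cutting a tree commutes with relabelling its leaves by $p$. Moreover, $\delta_{f'}$ takes each relabelled tree to the basepoint unless $f'$ factors through $p$. So the $\delta_f$ define a map of modules $\dual B\BE(k)\smsh N\to N^{\hot k}$. By the comodule axioms, the adjoint maps form a map of operads.

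The module $\one^{\hot k}$ is $\prod_{\Sigma_k}S$, concentrated in arity $k$. So a map $N\to\one^{\hot k}$ is a map $N(k)\to S$ that vanishes on the images of all lower arities. The quotient of $N(k)$ by those images is $S\smsh B\BE(k)$. We therefore have maps
\[ \dual B\BE(k)\to[N,N^{\hot k}]\xrightarrow{\ \sim\ }[N,\one^{\hot k}]\cong\dual B\BE(k). \]
Their composite is the identity, by naturality of $\delta$ for $\Com\to\one$ and the counit axiom for $B\BE$.
\end{proof}

The last step is a standard argument with the endomorphism operad of a map; compare \cite{berger-moerdijk} and \cite{malin}.

\begin{lemma}\label{lem:zigzag}
Let $g:M\to M'$ be a map of modules such that the maps
\[ [M,M^{\hot k}]\to[M,M'^{\hot k}]\leftarrow[M',M'^{\hot k}] \]
are weak equivalences for all $k\geq1$. Then $\coEnd(M)$ and $\coEnd(M')$ are weakly equivalent operads.
\end{lemma}
\begin{proof}
The pullbacks of these diagrams form an operad that maps to both. If each right-hand map is a fibration, then both projections are weak equivalences. In general, let $Y$ be the mapping cylinder of $g$. Since $M'\to Y$ is a homotopy equivalence, both $M\to Y$ and $M'\to Y$ satisfy the hypothesis. Both induce fibrations on $[-,W]$ for every $W$, because $[Y,W]$ is a mapping path object and all spectra are fibrant. So the first case applies to each of them.
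\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
By \eqref{eq:ell} and Lemma \ref{lem:diagonal}, the cofibrant module $\rho\ell$ is equivalent to $S$ in arity one and is contractible in all other arities. Projection to arity one shows that it is equivalent to $\one$. Hence there is a weak equivalence $\rho\ell\to S_c\smsh N$. Let $g$ be its composite with $S_c\smsh N\to N$.

The terms of $\rho\ell$ are cofibrant and those of $N$ are suspension spectra of CW complexes, so $g^{\hot k}$ is a weak equivalence. For every module $W$, the maps
\[ [N,W]\to\Map(S_c,[N,W])\cong[S_c\smsh N,W]\to[\rho\ell,W] \]
are weak equivalences. Thus Lemma \ref{lem:zigzag} applies to $g$. With Lemmas \ref{lem:rho} and \ref{lem:trees}, it gives
\[ \der_*I_{\based}\simeq\coEnd(\rho\ell)\simeq\coEnd(N)\simeq\dual B(\Com).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Combine Proposition \ref{prop:mu}, Corollary \ref{cor:correct}, Remark \ref{rem:unit} and Theorem \ref{thm:lie}.
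\end{proof}

\appendix

\section{Termwise-cofibrant replacements}

The definition of the derived composition product requires the following standard fact. We include a proof by cotriple resolution.

\begin{lemma}\label{lem:replacement}
Reduced operads have functorial termwise-cofibrant replacements. So do bimodules over a pair of termwise-cofibrant reduced operads.
\end{lemma}
\begin{proof}
For an object $X$ of either category, let $uX$ be the family of based simplicial sets $\spectra(S^q_c,X(n))$. Here $S^q_c$ is a cofibrant $q$-sphere, $q\in\mathbb{Z}$, and $n\geq1$ for bimodules or $n\geq2$ for operads. The functor $u$ has a left adjoint $v$, which takes a family $K$ to the free object on the spectra $\bigvee_qS^q_c\smsh K_{n,q}$. In these arities, each term of $vK$ is a wedge of spectra $Z\smsh K_{i_1}\smsh\dots\smsh K_{i_r}$ with $Z$ cofibrant, naturally in $K$.

Let $X_\bullet=(vu)^{\bullet+1}X$. Realization commutes with smash products, so the termwise realization $|X_\bullet|\to X$ is a map of operads or bimodules. The degeneracies of $X_\bullet$, and all its faces except $d_0$, are in the image of $v$. They therefore act on the simplicial sets $K_{i_1}\smsh\dots\smsh K_{i_r}$. There each $s_i$ has the retraction $d_{i+1}$. If $s_ix=s_jy$ with $i<j$, then applying $d_{j+1}$ gives $y=s_id_jx$, and hence $x=s_{j-1}d_jx$. So the latching maps of these simplicial sets are injective. Thus $X_\bullet(n)$ is Reedy cofibrant, and its realization is cofibrant.

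Finally, $uX_\bullet\to uX$ has an extra degeneracy. Applying $\pi_0$ shows that $\pi_qX_\bullet(n)$ is a resolution of $\pi_qX(n)$. The spectral sequence of the realization \cite[X.2.9]{ekmm} therefore collapses, and $|X_\bullet|\to X$ is a weak equivalence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arone-ching} G. Arone and M. Ching, \emph{Operads and chain rules for the calculus of functors}, Ast\'erisque \textbf{338} (2011); arXiv:0902.0399.

\bibitem{berger-moerdijk} C. Berger and I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. \textbf{78} (2003), 805--831.

\bibitem{blans-blom} M. Blans and T. Blom, \emph{On the chain rule in Goodwillie calculus}, arXiv:2410.20504.

\bibitem{blans-blom-product} M. Blans and T. Blom, \emph{The product rule in Goodwillie calculus}, arXiv:2608.25682.

\bibitem{ching-bar} M. Ching, \emph{Bar constructions for topological operads and the Goodwillie derivatives of the identity}, Geom. Topol. \textbf{9} (2005), 833--933.

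\bibitem{ching-spectra} M. Ching, \emph{A chain rule for Goodwillie derivatives of functors from spectra to spectra}, Trans. Amer. Math. Soc. \textbf{362} (2010), 399--426.

\bibitem{ching-day} M. Ching, \emph{Infinity-operads and Day convolution in Goodwillie calculus}, J. London Math. Soc. \textbf{104} (2021); arXiv:1801.03467.

\bibitem{clark} D. A. Clark, \emph{The partition poset complex and the Goodwillie derivatives of the identity in spaces}, arXiv:2007.05440.

\bibitem{ekmm} A. D. Elmendorf, I. Kriz, M. A. Mandell and J. P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. \textbf{47}, Amer. Math. Soc., 1997.

\bibitem{goodwillie} T. G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem{guillou-may} B. Guillou and J. P. May, \emph{Enriched model categories and presheaf categories}, New York J. Math. \textbf{26} (2020), 37--91.

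\bibitem{hahn-yuan} J. Hahn and A. Yuan, \emph{Multiplicative structure in the stable splitting of $\Omega SL_n(\mathbb{C})$}, Adv. Math. \textbf{348} (2019), 412--455.

\bibitem{klein-rognes} J. R. Klein and J. Rognes, \emph{A chain rule in the calculus of homotopy functors}, Geom. Topol. \textbf{6} (2002), 853--887.

\bibitem{lurie-htt} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton Univ. Press, 2009.

\bibitem{lurie-ha} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{malin} C. Malin, \emph{One point compactifications of configuration spaces and the self duality of the little disks operad}, arXiv:2309.16605.

\bibitem{schwede} S. Schwede, \emph{$S$-modules and symmetric spectra}, Math. Ann. \textbf{319} (2001), 517--532.

\bibitem{schwede-shipley} S. Schwede and B. Shipley, \emph{Stable model categories are categories of modules}, Topology \textbf{42} (2003), 103--153.

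\bibitem{yeakel} S. Yeakel, \emph{A lax monoidal model for multilinearization}, Homology Homotopy Appl. \textbf{22} (2020); arXiv:1706.06915.

\end{thebibliography}

\end{document}
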